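\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\size}{size}

\begin{document}

\title{Chi-Square Critical Values for Joint Tests\\ under Arbitrary Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heteroskedasticity robust Wald statistics generically admit critical values that control size over all error variances. For joint hypotheses, little is known about how large these values are. We give a closed-form size-controlling critical value that depends on the design only through the leverage of products of regressors. If this leverage and the ordinary leverage vanish, the smallest size-controlling critical value approaches the chi-square quantile, so that White's test is asymptotically valid without any restriction on the variances. This holds at levels up to $5\%$ for one or two restrictions, at sufficiently small levels for any fixed number of restrictions, and, under a rate condition, at all levels below $1/2$ if the number of restrictions diverges. Vanishing ordinary leverage alone is not enough. The main step is a multivariate Bakirov--Sz\'ekely inequality for Gaussian vectors with arbitrary covariance matrices, which we derive from an exact representation of the law of their self-normalized sum.
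\end{abstract}

\section{Introduction}

A linear hypothesis consisting of $q$ restrictions is routinely tested by comparing the robust Wald statistic of Eicker (1967) and White (1980) with a quantile of the $\chi^2_q$-distribution. The usual justification assumes that no observation contributes a sizeable share of the variance of the estimator. This is an assumption on the very variances about which the user wants to remain agnostic. Conditions on the variances also appear in the theory for many regressors or many restrictions; see Cattaneo, Jansson and Newey (2018) and Anatolyev and S\o lvsten (2020). In finite samples the test can overreject severely, a defect usually attributed to high leverage; see MacKinnon and White (1985), Chesher and Jewitt (1987), and Preinerstorfer and P\"otscher (2016).

P\"otscher and Preinerstorfer (2021) therefore propose to use the smallest critical value $C_\Diamond(\alpha)$ that controls size over \emph{all} variances. They show that it generically exists and compute it by a heuristic search. For $q=1$, P\"otscher and Preinerstorfer (2024) characterize its existence. Neither result gives an upper bound for $C_\Diamond(\alpha)$. In particular, they leave open whether validity continues to cost power in large and well-balanced samples, or whether the conventional critical value is then essentially the right one.

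The available bounds either concern a single restriction or do not allow for nuisance regressors. Bakirov and Sz\'ekely (2005) show that Student's test in the Gaussian location model is valid under arbitrary variances at levels up to $0.083$; see Ibragimov and M\"uller (2010, 2016) for applications and for two samples. Hansen (2025) bounds the jackknife $t$-statistic in a general regression by a Cauchy variable. For self-normalized sums of symmetric random vectors, Pinelis (1994), building on Eaton and Efron (1970), bounds the tail by $2e^3/9\approx4.46$ times the chi-square tail. Because of this factor, his bound does not justify the conventional critical value. Approximations for Hotelling's statistic, such as those in Liu, Shao, Shi and Xu (2026), involve standardized moments that are not small when a few variances dominate.

The present paper makes three contributions.
\begin{enumerate}
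\item For independent centered Gaussian vectors with \emph{arbitrary} covariance matrices, we show that the factor $2e^3/9$ can be replaced by $1$ in the upper tail (Theorem \ref{tail}). For $q=2$ this is so beyond $5.98$, which covers the $5\%$ level. For general $q$ it is so beyond $Kq$, with $K$ an absolute constant.
\item We obtain a closed-form size-controlling critical value for a general regression and any $q$ (Theorem \ref{finite}). We deduce conditions on the design alone under which the conventional test has limiting size $\alpha$ over all forms of heteroskedasticity (Theorem \ref{asy}). For i.i.d.\ regressors, finite fourth moments suffice.
\item We show that small leverage in the ordinary sense does \emph{not} suffice. There are designs with all leverages at most $4/n$ for which the nominal $5\%$ test has limiting size at least $0.17$ (Example \ref{counter}).
\end{enumerate}
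One case is not settled here. For fixed $q\geq3$ we prove the sharp results only at small levels, and we do not compute $K$. At the $5\%$ level our explicit critical value then retains Pinelis' factor.

Sections \ref{frame} and \ref{intu} introduce the setting and give some intuition. The tail inequality is stated in Section \ref{sectail}, and the size control results in Section \ref{secsize}. Sections \ref{gen}--\ref{concl} contain extensions and comments. Proofs are collected in Appendices \ref{appA}--\ref{appC}.

\section{Framework}\label{frame}

Let $\mathbf Y=X\beta+\mathbf U$, where $X$ is a nonstochastic $n\times k$ matrix of rank $k<n$. The coordinates $\mathbf u_i$ of $\mathbf U$ are independent centered Gaussian variables whose variances are positive and otherwise unrestricted. The null hypothesis is $R\beta=r$, where $R$ is $q\times k$ of rank $q$. Set $V=X(X'X)^{-1}R'$ and denote its rows by $v_i'$. We consider
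\begin{equation}\label{T}
T=(R\hat\beta-r)'\hat\Omega^{-1}(R\hat\beta-r),\qquad \hat\Omega=\sum_{i=1}^n d_ie_i^2v_iv_i',
\end{equation}
with $T=0$ if $\hat\Omega$ is singular. Here $\hat\beta$ is the least-squares estimator and the weights $d_i\geq1$ are nonstochastic. The vector $e$ is either the unrestricted residual vector, giving the statistic $T_{Het}$, or the restricted one, giving $\tilde T_{Het}$. This covers HC0--HC4 and HC0R--HC4R as described in P\"otscher and Preinerstorfer (2021).

Put $\mathcal L=\spn(X)$ for $T_{Het}$ and $\mathcal L=\{X\beta:R\beta=0\}$ for $\tilde T_{Het}$, and let $\Pi_{\mathcal L}$ be the orthogonal projection onto $\mathcal L$. Under the null hypothesis,
\[
R\hat\beta-r=V'\mathbf U,\qquad e=\mathbf U-\Pi_{\mathcal L}\mathbf U .
\]
We write $\size(C)$ for the supremum of $P(T\geq C)$ over the null hypothesis, including all variances, and set $C_\Diamond(\alpha)=\inf\{C:\size(C)\leq\alpha\}$. The upper $\alpha$-quantile of $\chi^2_q$ is denoted by $\chi^2_q(\alpha)$.

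The \emph{leverage} of a subspace of $\Rl^n$ is the largest diagonal entry of the orthogonal projection onto it. It is monotone with respect to inclusion. With $\circ$ denoting the entrywise product, let $h$ be the leverage of
\[
\mathcal Z=\spn\{w\circ x:\ w\in\spn(V),\ x\in\mathcal L\}.
\]
Let $\bar h$ be the leverage of the space spanned by the columns of $X$, their squares, and their pairwise products. Then $\bar h$ bounds both $h$ and the ordinary leverage, i.e., that of $\spn(X)$. [If $X$ contains an intercept, $\bar h$ is the largest hat value in the auxiliary regression of White's test for heteroskedasticity.]

\section{Some intuition on the two obstacles}\label{intu}

Suppose first that the errors could be used in place of the residuals, and that $d_i=1$. With $\xi_i=v_i\mathbf u_i$, the statistic then becomes
\begin{equation}\label{T0}
T_0=S'\Omega^{-1}S,\qquad S=\sum_{i=1}^n\xi_i,\qquad\Omega=\sum_{i=1}^n\xi_i\xi_i',
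\end{equation}
again with $T_0=0$ if $\Omega$ is singular. However regular the design is, a few variances may dominate, and they may do so in some directions of $\Rl^q$ only. Thus $T_0$ need not be close to $\chi^2_q$ in distribution, and the best one can hope for is an inequality. For $q=1$ the event $\{T_0\geq c\}$ is described by a single quadratic form in Gaussian variables, on which the argument of Bakirov and Sz\'ekely (2005) rests. For $q\geq2$ this is no longer so.

The second obstacle is the use of residuals. Observations with very large variance can add noise to the residual of an influential observation, and this noise may cancel its error. The $i$-th term of the estimated variance of a contrast $w'\mathbf U$ is $d_i(w_i\mathbf u_i-w_ix_i)^2$, where $x=\Pi_{\mathcal L}\mathbf U$. What matters is hence whether $w\circ x$, rather than $x$, can concentrate on a few coordinates. This is what $h$ measures.

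\section{A tail inequality for self-normalized Gaussian vectors}\label{sectail}

In this section $\xi_1,\ldots,\xi_n$ are arbitrary independent centered Gaussian vectors in $\Rl^q$, and $T_0$ is given by (\ref{T0}). Their covariance matrices may be singular and need not be related in any way.

\begin{theorem}\label{tail}
There is an absolute constant $K$ such that, with $c_1=3$, $c_2=5.98$, and $c_q=Kq$ for $q\geq3$,
\begin{equation}\label{dom}
P(T_0\geq c)\leq P(\chi^2_q\geq c)\qquad\text{for every }c>c_q,
\end{equation}
whatever $n$ and the covariance matrices are.
\end{theorem}

The case $q=1$ is due to Bakirov and Sz\'ekely (2005). We set $\alpha_q=P(\chi^2_q\geq c_q)$, so that
\[
\alpha_1>0.083,\qquad \alpha_2=e^{-2.99}>0.05 .
\]

\begin{remark}\label{sharp}\emph{(Sharpness)} For i.i.d.\ nonsingular $\xi_i$ and $n>q$, the ratio $T_0/n$ is Beta$(q/2,(n-q)/2)$-distributed. Expanding this density, with $f_q$ the density of $\chi^2_q$, gives
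\[
P(T_0\geq c)=P(\chi^2_q\geq c)-\frac{c(c-q-2)f_q(c)}{2n}+O(n^{-2}).
\]
Hence the right-hand side of (\ref{dom}) cannot be reduced, and (\ref{dom}) fails for $0<c<q+2$. In particular, the linear order of $c_q$ is optimal.
\end{remark}

The proof rests on a representation in which the geometry of the covariance matrices is absorbed into a mixing distribution. Let $n>q$. For $\tau\in(0,\infty)^n$ and $B\subseteq\{1,\ldots,n\}$, put $m_i=3$ if $i\in B$ and $m_i=1$ otherwise. For $s>0$ define
\[
\vartheta_i(s)=\frac{s\tau_i}{1+s\tau_i},\qquad y(s)=\sum_{i=1}^n\vartheta_i(s).
\]
Let $\nu_{\tau,B}$ be the probability measure on $(0,\infty)$ with density proportional to $s^{q/2-1}\prod_i(1+s\tau_i)^{-m_i/2}$.

\begin{proposition}\label{rep}
Suppose that $n>q$ and that all covariance matrices are nonsingular. Then there is a probability measure $\pi$ on the pairs $(\tau,B)$ with $|B|\leq q$ such that for every $g\in C^q[0,n]$
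\begin{equation}\label{repeq}
\E g(T_0)=\iint\sum_{J\subseteq B}2^{|J|}\Big(\prod_{i\in J}\vartheta_i(s)\Big)\,g^{(|J|)}(y(s))\;\nu_{\tau,B}(ds)\,\pi(d\tau,dB).
\end{equation}
\end{proposition}

Since it involves derivatives of $g$, the inner integral in (\ref{repeq}) need not correspond to a probability distribution. We nevertheless show that its upper tail is below the chi-square tail for \emph{every} $(\tau,B)$. No information on $\pi$ is needed.

\section{Size control results}\label{secsize}

For $0<\varepsilon<1$ set
\[
\eta(\varepsilon)=h\Big(q+2\sqrt{q\log(1/\varepsilon)}+2\log(1/\varepsilon)\Big).
\]
The first result is a finite-sample one.

\begin{theorem}\label{finite}
Let $T$ be as in (\ref{T}), let $0<\varepsilon<\alpha<1$, and suppose that $\eta(\varepsilon)<1$.

(a) If $\alpha\leq\alpha_q$, then $\size(C)\leq\alpha$ holds for
\[
C=\frac{\chi^2_q(\alpha-\varepsilon)}{1-\eta(\varepsilon)} .
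\]

(b) For arbitrary $\alpha$, the same is true if $\alpha-\varepsilon$ is replaced by $9(\alpha-\varepsilon)/(2e^3)$.

(c) If $h=0$ and $\alpha<\alpha_q$, then $\size(\chi^2_q(\alpha))\leq\alpha$.
\end{theorem}

For instance, the choice $\varepsilon=0.002$ shows that for two restrictions
\begin{equation}\label{q2}
C=6.08/(1-21.5\,h)
\end{equation}
controls size at the $5\%$ level whenever the denominator is positive. Part (b) would give $9.07$ in place of $6.08$.

We next consider a sequence of testing problems, in which $n$, $k$, $q$, $X$, $R$, and $r$ may all vary.

\begin{theorem}\label{asy}
Suppose that $q^{3/2}\bar h\to0$ and $\max_id_i=1+O(\bar h)$. Suppose further that either (i) $q$ is fixed and $0<\alpha<\alpha_q$, or (ii) $q\to\infty$ and $0<\alpha<1/2$. Then
\[
\size(\chi^2_q(\alpha))\to\alpha\qquad\text{and}\qquad C_\Diamond(\alpha)=\chi^2_q(\alpha)+o(\sqrt q).
\]
In case (i) we also have $C_\Diamond(\alpha)\leq\chi^2_q(\alpha)+O(\bar h\log(1/\bar h))$.
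\end{theorem}

The condition on the weights holds for HC0--HC4 and HC0R--HC4R. Note that the supremum over the variances is taken \emph{before} passing to the limit, and that the number of regressors enters only through $\bar h$.

\subsection{Some examples}

\begin{example}\emph{(Testing all coefficients)} For $\tilde T_{Het}$ with $q=k$ we have $\mathcal L=\{0\}$, and hence $h=0$. In particular, consider the joint test of intercept and slope in a simple regression. With restricted residuals and the conventional critical value $\chi^2_2(0.05)$, it is valid for every sample size, every regressor, and all variances.
\end{example}

\begin{example}\emph{(Comparing group means)} Let $X$ consist of dummies for groups of sizes $n_1,\ldots,n_k$. Then $\bar h=1/\min_jn_j$. For testing equality of three means at the $5\%$ level, (\ref{q2}) applies, and $C_\Diamond(0.05)\to\chi^2_2(0.05)$ as soon as all group sizes diverge. The variances may vary freely within groups.
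\end{example}

\begin{example}\emph{(Random regressors)} Let $k$ be fixed and let the rows of $X$ be i.i.d.\ with finite fourth moments and a nonsingular second moment matrix. The regressors and their products then form i.i.d.\ vectors $z_i$ with finite second moments. Almost surely, $\max_{i\leq n}\|z_i\|^2=o(n)$, and $n^{-1}\sum z_iz_i'$ has a limit that is nonsingular on the span of the support. Thus $\bar h\to0$, and Theorem \ref{asy} applies conditionally on $X$ for almost every realization.
\end{example}

The last example shows that $\bar h$ cannot be replaced by the ordinary leverage.

\begin{example}\label{counter}\emph{(Overrejection despite small leverage)} Let $n=2m$ and $R=(1,0)$. The first column of $X$ is the indicator of the first $m$ observations. The second column has first entry $1$, then $m-1$ entries $-1/(m-1)$, and then $m$ entries $1$. The columns are orthogonal and the ordinary leverage is at most $2/m$, but $h=1$ for $T_{Het}$.

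Fix $C>1$ and put $s^2=1-1/C$. Let the error variance be $1$ for the first observation, $0$ for the next $m-1$, and $ms^2$ for the last $m$. [Zero variances are harmless for lower bounds on size, since $\{T_{Het}>C\}$ is open.] Take $\beta=0$ and $r=0$. Then $\hat\beta_1=\mathbf u_1/m$, and $(\mathbf u_1,\hat\beta_2)$ converges in distribution to $(\mathbf u_1,\zeta)$, where $\zeta\sim N(0,s^2)$ is independent of $\mathbf u_1$. Furthermore, $e_1=\mathbf u_1-\hat\beta_1-\hat\beta_2$ and $\sum_{i=2}^me_i^2=O_P(1/m)$. For each of HC0--HC4, the statistic hence converges in distribution to $(1-\zeta/\mathbf u_1)^{-2}$. As $\zeta/\mathbf u_1$ is Cauchy with scale $s$,
\[
\liminf_{m\to\infty}\size(C)\geq\frac1\pi\Big(\arctan\frac{1+C^{-1/2}}s-\arctan\frac{1-C^{-1/2}}s\Big)=\frac1\pi\arcsin(C^{-1/2}).
\]
This exceeds $0.17$ for $C=\chi^2_1(0.05)$. It also shows that $\liminf C_\Diamond(0.05)>40$.
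\end{example}

\section{Generalizations}\label{gen}

(i) \emph{Scale mixtures.} All upper bounds hold uniformly in the variances. By conditioning, as in Section 7.1 of P\"otscher and Preinerstorfer (2021), they extend to errors $\mathbf u_i=\rho_i\mathbf z_i$, where $\mathbf z$ is standard Gaussian and the positive vector $\rho$ is independent of $\mathbf z$. This includes Student and symmetric stable errors with arbitrary scales. No moments are required.

(ii) \emph{Clusters.} Suppose that $\mathbf U$ consists of $G$ independent Gaussian blocks $\mathbf U_g$ with arbitrary nonsingular covariance matrices, and let $\hat\Omega=\sum_gd_gV_g'e_ge_g'V_g$ with $d_g\geq1$. Let $h$ now be the leverage of the span of the vectors $(w_g'x_g)_{g\leq G}$ with $w\in\spn(V)$ and $x\in\mathcal L$. Then Theorem \ref{finite} holds with the same proof, applied to $\xi_g=V_g'\mathbf U_g$. [If $\Omega$ is not almost surely nonsingular, its determinant vanishes identically in $\mathbf U$, and then $T\equiv0$.]

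\section{Some comments on power}

Consider case (i) of Theorem \ref{asy}, and use Theorem \ref{finite}(a) with $\varepsilon=\bar h$. The resulting test is valid at every sample size at which it is defined, and its critical value tends to $\chi^2_q(\alpha)$. It therefore has the same limiting power as the conventional test along every sequence of alternatives under which $T$ has a continuous limit distribution. The same is true for the test based on $C_\Diamond(\alpha)$. For such designs, protection against all forms of heteroskedasticity thus costs no power asymptotically. In Example \ref{counter}, by contrast, it makes confidence intervals based on $T_{Het}$ more than three times as long.

\section{Conclusion}\label{concl}

At the levels covered by Theorem \ref{asy}, conventional critical values are asymptotically valid under completely unrestricted heteroskedasticity, provided that the regressors and their products have small leverage. This condition can be checked, and Theorem \ref{finite} turns it into a finite-sample guarantee that needs no search over variances. In view of Remark \ref{sharp}, we conjecture that (\ref{dom}) holds for all $c\geq q+2$. This would extend case (i) of Theorem \ref{asy} to the $5\%$ level for every $q$.

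\appendix

\section{Appendix: The representation and a criterion}\label{appA}

The notation introduced in Appendices \ref{appA} and \ref{appB} is unrelated to the regression model. The next proof starts from the Gaussian integral used in the method of mixtures (de la Pe\~na, Klass and Lai, 2009). Writing the square root of a determinant as a determinant times a further Gaussian integral is a device familiar from random matrix theory, cf.\ Fyodorov (2004).

\medskip\noindent\textbf{Proof of Proposition \ref{rep}:} Let $\Gamma_i$ be the covariance matrix of $\xi_i$. For $\zeta\geq0$ we have, almost surely,
\[
e^{\zeta T_0/2}=(2\pi)^{-q}\det(\Omega)\int_{\Rl^q}\int_{\Rl^q}\exp\Big(\sqrt\zeta\,b'S-\tfrac12b'\Omega b-\tfrac12f'\Omega f\Big)\,db\,df .
\]
Write $b=\sqrt s\,\omega$ with $\|\omega\|=1$, so that $db=\frac12s^{q/2-1}ds\,d\omega$. We take expectations under the integral sign, all integrands being nonnegative.

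Fix $f$ and $\omega$. Up to a positive factor depending only on $f$, the weight $\exp(-f'\Omega f/2)$ turns the $\xi_i$ into independent $N(0,(\Gamma_i^{-1}+ff')^{-1})$ vectors. Under this law, let $\tau_i>0$ be the variance of $\omega'\xi_i$ and put $z_i=\omega'\xi_i/\sqrt{\tau_i}$. Then $\xi_i=a_iz_i+\xi_i^\perp$, where $a_i$ is nonrandom and $\xi_i^\perp$ is centered and independent of $z_i$.

By the Cauchy--Binet formula, $\det\Omega=\sum_{|I|=q}\det(\xi_i:i\in I)^2$. By multilinearity,
\[
\det(\xi_i:i\in I)=\sum_{B\subseteq I}D_{I,B}\prod_{i\in B}z_i,
\]
where $D_{I,B}$ is linear in each $\xi_i^\perp$, $i\in I\setminus B$, and depends on no other random variable. Hence $\E D_{I,B}D_{I,B'}=0$ for $B\neq B'$. It follows that
\[
\E(\det\Omega\mid z)=\sum_{|B|\leq q}w_B(f,\omega)\prod_{i\in B}z_i^2\qquad\text{with }w_B(f,\omega)\geq0 .
\]
The remaining exponential is $\prod_iL_i$, where $L_i=\exp(\sqrt{\zeta s\tau_i}\,z_i-s\tau_iz_i^2/2)$. Completing the square gives
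\[
\E L_i=\frac{e^{\zeta\vartheta_i(s)/2}}{(1+s\tau_i)^{1/2}},\qquad \E z_i^2L_i=\frac{(1+\zeta\vartheta_i(s))\,e^{\zeta\vartheta_i(s)/2}}{(1+s\tau_i)^{3/2}} .
\]
Collect all factors that depend on neither $s$ nor $\zeta$, including the normalizing constant of $\nu_{\tau,B}$, into a nonnegative measure $\pi$. Then
\[
\E e^{\zeta T_0/2}=\iint e^{\zeta y(s)/2}\prod_{i\in B}(1+\zeta\vartheta_i(s))\,\nu_{\tau,B}(ds)\,\pi(d\tau,dB).
\]
Setting $\zeta=0$ shows that $\pi$ is a probability measure. The display is (\ref{repeq}) for $g(y)=e^{\zeta y/2}$. Since $T_0$ and $y(s)$ lie in $[0,n]$, comparing powers of $\zeta$ gives (\ref{repeq}) for polynomials. These are dense in $C^q[0,n]$, on which both sides are continuous. $\blacksquare$

\medskip
We now reduce Theorem \ref{tail} to an inequality between one-dimensional integrals. Let $c>q$, let $\theta_1,\ldots,\theta_n\in(0,1)$ satisfy $\sum_i\theta_i=c$, and let $|B|\leq q$. Set
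\[
p=q/2,\qquad\gamma=c/2,\qquad t=c^{-1}\sum_i\theta_i^2\in(0,1),\qquad\lambda=(1-t)^{-1},\qquad a=\sum_{i\in B}\theta_i .
\]
For $u<1$ and $J\subseteq B$ define
\begin{gather*}
F(u)=(1-u)^{p-1}\prod_{i=1}^n(1-u\theta_i)^{-m_i/2},\qquad A(u)=\sum_{i=1}^n\frac{\theta_i(1-\theta_i)}{1-u\theta_i},\\
F_J(u)=F(u)\Big(\frac{A(0)}{A(u)}\Big)^{|J|}\prod_{i\in J}\frac{1-u}{1-u\theta_i},\qquad
\Delta=\sum_{\emptyset\neq J\subseteq B}\Big(\frac\lambda\gamma\Big)^{|J|}\Big(\prod_{i\in J}\theta_i\Big)F_J^{(|J|-1)}(0).
\end{gather*}
Note that $A(0)=2\gamma/\lambda$, and that $F$ is integrable over $(-\infty,1)$ because $n>c>q$.

\begin{lemma}\label{crit}
Let $c_*>q$. Suppose that for every $c>c_*$ and all $n$, $\theta$, and $B$ as above
\begin{equation}\label{star}
\int_{-\infty}^0F+\Delta\leq P(\chi^2_q\geq c)\int_{-\infty}^1F .
\end{equation}
Then $P(T_0\geq c)\leq P(\chi^2_q\geq c)$ holds for all $c>c_*$, all $n$, and all covariance matrices.
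\end{lemma}

\noindent\textbf{Proof:} Assume first that Proposition \ref{rep} applies, and fix $(\tau,B)$. The map $s\mapsto y(s)$ is an analytic bijection onto $(0,n)$ with positive derivative. Let $\varphi$ be the density of $y$ under $\nu_{\tau,B}$, and regard $\vartheta^J=\prod_{i\in J}\vartheta_i$ as a function of $y$.

Let $g$ be smooth and nondecreasing, with $g(0)=0$, $g(n)=1$, and $g'$ compactly supported in $(c_*,n)$. Integration by parts produces no boundary terms. It turns the inner integral in (\ref{repeq}) into $\int g'(c)\Psi(c)\,dc$, where
\[
\Psi(c)=\int_c^n\varphi+\sum_{\emptyset\neq J\subseteq B}2^{|J|}\Big(-\frac d{dc}\Big)^{|J|-1}(\vartheta^J\varphi)(c).
\]
Given $c$, define $s_c$ by $y(s_c)=c$, put $\theta_i=\vartheta_i(s_c)$, and substitute $s=(1-u)s_c$. Then $\nu_{\tau,B}$ becomes $F(u)\,du/N$ with $N=\int_{-\infty}^1F$, and
\[
\vartheta_i=\frac{\theta_i(1-u)}{1-u\theta_i},\qquad x:=c-y=uA(u).
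\]
With $j=|J|$, Cauchy's formula and the invariance of residues under the change of variable from $x$ to $u$ give
\[
\Big(-\frac d{dc}\Big)^{j-1}(\vartheta^J\varphi)(c)=\frac{(j-1)!}{N}\operatorname*{Res}_{u=0}\frac{\vartheta^JF(u)}{u^jA(u)^j}=\frac{\prod_{i\in J}\theta_i}{NA(0)^j}\,F_J^{(j-1)}(0).
\]
Thus $N\Psi(c)$ is the left-hand side of (\ref{star}). Integrating with respect to $\pi$ yields $\E g(T_0)\leq\int g'(c)P(\chi^2_q\geq c)\,dc$. Letting the support of $g'$ shrink to $c$ from the left proves the claim for $c\leq n$. It is trivial for $c>n$.

In the general case, append zero vectors so that $n>q$, add independent $N(0,\delta I_q)$ vectors to all $\xi_i$, and let $\delta\to0$. For $c_*<c'<c$ the set $\{T_0>c'\}$ is open, so the portmanteau theorem gives $P(T_0\geq c)\leq P(\chi^2_q\geq c')$. Finally let $c'\uparrow c$. $\blacksquare$

\section{Appendix: Proof of Theorem \ref{tail}}\label{appB}

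For $q=1$ we use the result of Bakirov and Sz\'ekely (2005), see also Theorem 1 in Ibragimov and M\"uller (2010): For independent centered normal variables with arbitrary variances, not all zero, Student's two-sided test of level $\alpha\leq P(\chi^2_1\geq3)$ rejects with probability at most $\alpha$. If $t_n$ is Student's statistic, then $T_0=nt_n^2/(n-1+t_n^2)$. Appending zeros leaves $T_0$ unchanged, and letting their number tend to infinity gives (\ref{dom}).

For $q\geq2$ we verify (\ref{star}). The following comparison is used repeatedly. Let $g_l>0$ and $t_l\in(0,1]$, and put $g=\sum g_l$ and $\bar t=\sum g_lt_l/g$. Then
\begin{equation}\label{jensen}
\prod_l(1-ut_l)^{-g_l/t_l}\geq(1-u\bar t\,)^{-g/\bar t}\quad\text{for }0\leq u<1,\text{ and the reverse holds for }u\leq0 .
\end{equation}
Indeed, the logarithm of the product is $\int_0^u\sum_lg_l(1-vt_l)^{-1}dv$, and $t\mapsto(1-vt)^{-1}$ is convex on $[0,1]$ for every $v<1$. In particular, (\ref{jensen}) compares $\prod_i(1-u\theta_i)^{-1/2}$ with
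\[
F_*(u)=(1-ut)^{-\gamma/t}.
\]

\subsection{The case $q=2$}

Here $P(\chi^2_2\geq c)=e^{-\gamma}$ and $\gamma>2.99$, so that $z:=1/\gamma<0.335$. Adding indices with $\theta_i=0$ to $B$ changes neither $F$ nor $\Delta$. We may therefore take $B=\{1,2\}$ with $\theta_1,\theta_2\in[0,1)$. Put $b=\theta_1\theta_2$ and $\Phi(u)=(1-u\theta_1)^{-1}(1-u\theta_2)^{-1}$.

\medskip\noindent\emph{Step 1: Removing the integrals.} Since $A'(0)\geq0$, we have $F_B'(0)\leq\gamma+2a-2$. Consequently
\[
\gamma\Delta\leq\lambda a+\lambda^2b(1-2z+2za).
\]
Inequality (\ref{star}) can be written as $(1-e^{-\gamma})\int_{-\infty}^0F+\Delta\leq e^{-\gamma}\int_0^1F$. By (\ref{jensen}) it hence suffices to prove (\ref{star}) with $F$ replaced by $F_*\Phi$ in both integrals.

On $(-\infty,1)$ the function $F_*$ has integral $(1-t)^{1-\gamma/t}/(\gamma-t)$. After normalization it has mean $\bar u=1-v$, where $v=(1-t)/(\gamma-2t)\leq z$. As $\Phi$ is convex,
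\[
(\gamma-t)e^{-\gamma}\int_{-\infty}^1F_*\Phi\geq G\,\Phi(\bar u),\qquad G:=e^{-\gamma}(1-t)^{1-\gamma/t}.
\]
We note that
\begin{equation}\label{Gser}
\log G=\sum_{j\geq1}\Big(\frac\gamma{j+1}-\frac1j\Big)t^j ,
\end{equation}
so that $G$ increases in $t$ and in $\gamma$.

Next apply (\ref{jensen}) to $F_*\Phi$. Here $g=\gamma+a$ and $\bar t\leq t+z(\theta_1^2+\theta_2^2)$. With $x=za-z^2(\theta_1^2+\theta_2^2)\in[0,za]$ we obtain
\[
(\gamma-t)\int_{-\infty}^0F_*\Phi\leq\frac{\gamma-t}{g-\bar t}\leq\frac1{1+x}\leq\min\{1,\,1-za+2z^2(a^2-b)\},
\]
where we used $(1+x)^{-1}\leq1-x+x^2$. Writing $\beta=1-zt$, it thus suffices to show that
\begin{equation}\label{WQ}
WQ\leq G,
\end{equation}
where $W=(1-\bar u\theta_1)(1-\bar u\theta_2)$ and
\[
Q=\min\{1,\,1-za+2z^2(a^2-b)\}+\beta\big[\lambda a+\lambda^2b(1-2z+2za)\big].
\]

\medskip\noindent\emph{Step 2: Proof of (\ref{WQ}) for $\lambda\geq20$.} Put $y_i=\lambda\theta_i(1-\bar u\theta_i)\leq\lambda\theta_i(1-\theta_i)+\lambda v$. Since $\lambda A(0)=2\gamma$ and $\lambda v=(\gamma-2t)^{-1}\leq1.02$, we have $y_1+y_2\leq2\gamma+2.04$. Also $\beta(1+2z)\leq(1-0.95z)(1+2z)\leq1.15$. Hence
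\[
WQ\leq1.15(1+y_1)(1+y_2)\leq1.15(\gamma+2.02)^2 .
\]
On the other hand, evaluation at $t=0.95$ gives $G\geq e^{2.15\gamma-3}$. At $\gamma=2.99$ the first bound is below $29$ and the second is above $30$. The ratio of the second to the first increases in $\gamma$, which proves (\ref{WQ}).

\medskip\noindent\emph{Step 3: A bound that is linear in $\delta=\lambda-1$.} We show that
\begin{equation}\label{lin}
\sqrt{WQ}\leq1+\Big(\frac{1-z}4+0.067\Big)\delta .
\end{equation}
Replace the minimum in $Q$ by its second entry. For fixed $a$, $t$, and $z$, both $W$ and $Q$ are then positive and increasing in $b$, because $\beta\lambda^2\geq1$ and $1-2z-2z^2>0$. We may thus assume $\theta_1=\theta_2=\theta\in[0,1]$. Put $\ell=1-2z+4z\theta$. Using $\beta\lambda=1+(1-z)\delta$, we get $Q=Q_0+Q_1\delta+Q_2\delta^2$ with
\begin{gather*}
Q_0=1+2(1-z)\theta+(1-2z+6z^2)\theta^2+4z\theta^3,\\
Q_1=2(1-z)\theta+(2-z)\theta^2\ell,\qquad Q_2=(1-z)\theta^2\ell .
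\end{gather*}
Set $w=1-(1-z)\theta$ and $r=1-z+0.4\theta$. The following three bounds hold for $0\leq z\leq0.335$.

(i) $Q_0\leq w^{-2}$. Expanding $w^{-2}$ up to order three in $\theta$ gives
\[
w^{-2}-Q_0\geq\theta^2\big[2-4z-3z^2+4((1-z)^3-z)\theta\big]\geq\theta^2(0.32-0.17\theta)\geq0 .
\]

(ii) $Q_1\leq2\theta r/w$. Expanding $r/w$ up to order two gives
\[
2\theta r/w-Q_1\geq\theta^2\big[0.8+z+\theta\big(0.8(1-z)+2(1-z)^3-4z(2-z)\big)\big].
\]
The bracket is linear in $\theta$ and positive at $\theta=0$. At $\theta=1$ it decreases in $z$ and exceeds $0.02$ at $z=0.335$.

(iii) $Q_2\leq\theta^2r^2$. We have $r^2-(1-z)\ell=(1-z)(z+0.8\theta-4z\theta)+0.16\theta^2$, which is nonnegative for $\theta\leq1/4$. For $\theta>1/4$ it decreases in $z$, and is thus at least $0.22-0.36\theta+0.16\theta^2\geq0.02$.

Together, (i)--(iii) give $\sqrt Q\leq w^{-1}+\delta\theta r$. Since $z-v=(1-2z)\delta v$, we have
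\[
\sqrt W=1-\theta+\theta v=w-(1-2z)\theta\delta v .
\]
Therefore
\[
\sqrt{WQ}\leq1+\delta\theta\big[r(1-\theta)+v\big(\theta r-(1-2z)/w\big)\big].
\]
From $1/w\geq4(1-z)\theta$ and $(1-z)(3-8z)\geq0.2$ we obtain
\[
\theta r-(1-2z)/w\leq\theta\big[0.4\theta-(1-z)(3-8z)\big]\leq0.4(\theta-\tfrac12)_+ .
\]
As $v\leq0.335$, the coefficient of $\delta$ is at most
\[
\frac{1-z}4+0.4\theta^2(1-\theta)+0.134(\theta-\tfrac12)_+-0.665(\theta-\tfrac12)^2\leq\frac{1-z}4+\frac{1.6}{27}+\frac{0.134^2}{2.66}.
\]
This implies (\ref{lin}).

\medskip\noindent\emph{Step 4: Proof of (\ref{WQ}) for $\lambda\leq20$.} Let $\rho=0.2334$, and let $G_0$ be the value of $G$ at $\gamma=2.99$ and the given $t$. We claim that $\sqrt{G_0}\geq1+\rho\delta$. With $m=\frac12\log\lambda\in(0,1.5]$, the claim reads $f_1(m)\geq f_2(m)$, where
\[
f_1(m)=0.495m+1.495(m\coth m-1),\qquad f_2(m)=\log(1-\rho+\rho e^{2m}).
\]
The partial fraction expansion of $\coth$ gives $m\coth m-1\geq m^2/3-m^4/45$. Hoeffding's lemma gives $f_2(m)\leq2\rho m+m^2/2$. Hence
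\[
f_1(m)-f_2(m)\geq m(0.028-0.002m-0.034m^3)>0\qquad\text{for }0<m\leq0.9 .
\]
For $m\in[0.9,1.5]$ we use that $f_1$ and $f_2$ are convex. We have $f_1(1.2)=1.2509\ldots$ and $f_1'(1.2)=1.5009\ldots$, so the tangent to $f_1$ at $1.2$ exceeds $0.80$ at $m=0.9$ and $1.70$ at $m=1.5$. Since $f_2(0.9)<0.779$ and $f_2(1.5)<1.697$, this tangent lies between $f_2$ and $f_1$ on the whole interval. The claim follows.

By (\ref{Gser}) and the inequality $(1+\rho\delta)t\geq\rho\delta$, we now have
\[
\sqrt G\geq(1+\rho\delta)\Big(1+\frac{(\gamma-2.99)t}4\Big)\geq1+\Big(\rho+\frac{\rho(\gamma-2.99)}4\Big)\delta .
\]
The coefficient of $\delta$ in (\ref{lin}) is at most $\rho+(\gamma-2.99)/35$, and $\rho/4>1/35$. This proves (\ref{WQ}), and hence (\ref{star}) for $q=2$. $\blacksquare$

\subsection{The case $q\geq3$}

Let $c>Kq$ with $K$ sufficiently large. The letter $C$ denotes positive absolute constants. They may change from line to line, but do not depend on $K$ once $K$ is large. Put
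\[
w(u)=(1-u)^{p-1}e^{\gamma u},\qquad N_0=\int_{-\infty}^1w=e^\gamma\gamma^{-p}\Gamma(p),\qquad R_0=\int_{-\infty}^0w .
\]
Then $w/N_0$ is the density of $1-\chi^2_q/c$. It has mean $\bar u=1-p/\gamma\geq1/2$, and $P(\chi^2_q\geq c)=R_0/N_0$. Let $\kappa=\sum_i\theta_i^2=2\gamma t$, so that $a^2\leq q\kappa$. The ratio $H=F/w$ is log-convex, because
\[
\log H(u)=-\frac12\sum_i\big(\log(1-u\theta_i)+u\theta_i\big)-\sum_{i\in B}\log(1-u\theta_i).
\]

\medskip\noindent\emph{Step 1: The integral over $(-\infty,0)$.} For $j\leq4$ we have
\begin{equation}\label{mom}
\int_0^\infty x^j(1+x)^{p-1-\gamma}dx\leq C\gamma^{-j-1}.
\end{equation}
The derivative of $(1-u)w(u)$ is $\gamma(\bar u-u)w(u)$, whence $\int_{-\infty}^0(\bar u-u)w(u)\,du=1/\gamma$. Since $w(u)\leq(1+|u|)^{p-1-\gamma}$ for $u\leq0$, it follows from (\ref{mom}) that
\begin{equation}\label{R0}
1/\gamma\leq\bar uR_0(1+C/\gamma).
\end{equation}
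We have $H(0)=1$ and $H'(0)=a$. For $u\leq0$, the following bounds hold on $[u,0]$:
\[
H\leq e^{\gamma|u|}(1+|u|)^{-\gamma},\qquad|(\log H)'|\leq a+\kappa|u|,\qquad0\leq(\log H)''\leq2\kappa .
\]
[For the first one use $1+x\theta\geq(1+x)^\theta$ for $x\geq0$.] By Taylor's formula,
\[
H(u)\leq1+au+u^2(a^2+\kappa+\kappa^2u^2)e^{\gamma|u|}(1+|u|)^{-\gamma}.
\]
Integrating against $w$ and using (\ref{mom}), (\ref{R0}), and $\kappa\leq2\gamma$, we get
\begin{equation}\label{right}
\int_{-\infty}^0F\leq R_0(1+\bar ua+Cqt)-a/\gamma .
\end{equation}

\medskip\noindent\emph{Step 2: The derivatives.} Let $j=|J|\geq2$ and write $\log F_J(u)=\sum_{l\geq1}k_lu^l$. The Taylor coefficients of $A(u)/A(0)$ lie in $[0,1]$. Those of its logarithm are hence bounded in modulus by those of $-\log(1-u/(1-u))$, and thus by $2^l$. It follows that $|k_l|\leq C\gamma2^l$. Moreover,
\[
k_1=\gamma+a+\sum_{i\in J}\theta_i-(p-1+j)-jA'(0)/A(0)\in[\gamma/2,\ \gamma\bar u+2a].
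\]
Put $m=j-1$. Multiplying the series of $e^{k_1u}$ by that of $\exp(\sum_{l\geq2}k_lu^l)$, and using $m!/(m-l)!\leq m^l$, we obtain
\begin{equation}\label{der}
|F_J^{(m)}(0)|\leq k_1^m\exp\Big(\sum_{l\geq2}|k_l|(m/k_1)^l\Big)\leq(\gamma\bar u)^{j-1}e^{Cj(j+a)/\gamma}.
\end{equation}

\medskip\noindent\emph{Step 3: The left-hand side of (\ref{star}).} The terms of $\Delta$ with $|J|=1$ sum to $\lambda a/\gamma$. Together with the last term in (\ref{right}), they contribute $(\lambda-1)a/\gamma\leq(\lambda^2-1)\bar uaR_0$. For $j\geq2$ we have $j(j+a)\leq3j(j-1)+a^2$, and $a^2/\gamma\leq2qt$. Thus (\ref{R0})--(\ref{der}) give, with $\epsilon=C/\gamma$,
\[
\int_{-\infty}^0F+\Delta\leq R_0\lambda^{2q}e^{Cqt}\sum_{J\subseteq B}e^{\epsilon|J|(|J|-1)}\prod_{i\in J}\bar u\theta_i .
\]
The sum equals $\prod_{i\in B}(1+\bar u\theta_i)\,\E e^{\epsilon M(M-1)}$. Here $M=\sum_{i\in B}I_i$, and the $I_i$ are independent Bernoulli variables with $\E I_i=\bar u\theta_i/(1+\bar u\theta_i)\leq\theta_i$.

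We bound the expectation by the standard decoupling argument. For $D\subseteq B$ let $M_D=\sum_{i\in D}I_i$. Then $M(M-1)$ is the average of $4M_DM_{B\setminus D}$ over all $D$, and $\E e^{xM_D}\leq e^{2ax}$ for $0\leq x\leq1$. For large $K$ we have $8\epsilon q\leq1$, so Jensen's inequality and conditioning on $M_D$ give
\[
\E e^{\epsilon M(M-1)}\leq\max_D\E e^{4\epsilon M_DM_{B\setminus D}}\leq\max_D\E e^{8\epsilon aM_D}\leq e^{16\epsilon a^2}\leq e^{Cqt}.
\]
Since $e^t\leq\lambda$, we arrive at
\begin{equation}\label{lhs}
\int_{-\infty}^0F+\Delta\leq R_0\lambda^{Cq}\prod_{i\in B}(1+\bar u\theta_i).
\end{equation}

\medskip\noindent\emph{Step 4: The right-hand side of (\ref{star}).} This equals $R_0N_0^{-1}\int_{-\infty}^1F$. If $t\leq1/2$, then $\lambda\leq e^{2t}$, and Jensen's inequality gives
\[
N_0^{-1}\int_{-\infty}^1F\geq H(\bar u)\geq e^{\kappa\bar u^2/4}\prod_{i\in B}(1+\bar u\theta_i)\geq\lambda^{\gamma/16}\prod_{i\in B}(1+\bar u\theta_i).
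\]
If $t>1/2$, we integrate only over $0<1-u\leq p/(\gamma\lambda)$. There $1-ut\leq(1+p/\gamma)/\lambda$, and hence $F(u)\geq(1-u)^{p-1}\lambda^{\gamma/t}e^{-q}$ by (\ref{jensen}). Using $\Gamma(p)\leq p^{p-1}$ and $t^{-1}\log\lambda-1\geq\frac12\log\lambda$, we get
\[
N_0^{-1}\int_{-\infty}^1F\geq e^{-q-\gamma}\lambda^{\gamma/t-p}\geq e^{-q}\lambda^{\gamma/2-p}\geq\lambda^{\gamma/2-4q}\prod_{i\in B}(1+\bar u\theta_i),
\]
the last step because $\lambda\geq2$. In both cases, comparison with (\ref{lhs}) proves (\ref{star}) for sufficiently large $K$. Lemma \ref{crit} completes the proof of Theorem \ref{tail}. $\blacksquare$

\section{Appendix: Proofs for Section \ref{secsize}}\label{appC}

Throughout, the null hypothesis holds and $T_0$ is formed from $\xi_i=v_i\mathbf u_i$. The matrix $\Omega$ is almost surely nonsingular, and $O=\diag(\mathbf U)V\Omega^{-1/2}$ has orthonormal columns. Conditionally on $|\mathbf u_1|,\ldots,|\mathbf u_n|$ we have $O=\diag(\mathbf s)O_0$, where $O_0$ is fixed and $\mathbf s$ is a vector of independent symmetric signs. With the rank-$q$ projection $P_0=O_0O_0'$, we then have $T_0=\mathbf s'P_0\mathbf s$, as in Eaton and Efron (1970).

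\begin{lemma}\label{red}
If $C>0$ and $\eta(\varepsilon)<1$, then $P(T\geq C)\leq P(T_0\geq(1-\eta(\varepsilon))C)+\varepsilon$. If $h=0$, then $T\leq T_0$ almost surely.
\end{lemma}

\noindent\textbf{Proof:} Let $D=\|\Pi_{\mathcal Z}O\|_F^2$, with $\|\cdot\|_F$ the Frobenius norm. For $b\in\Rl^q$ and $w=Vb$, the vectors $w\circ e$ and $w\circ\mathbf U=O\Omega^{1/2}b$ differ by an element of $\mathcal Z$. Hence
\[
b'\hat\Omega b\geq\|w\circ e\|^2\geq\|\Pi_{\mathcal Z^\perp}O\Omega^{1/2}b\|^2\geq(1-D)\,b'\Omega b .
\]
Thus $T\leq T_0/(1-D)$ whenever $D<1$, which settles the case $h=0$.

Let $h>0$. Conditionally, $D=\mathbf s'M\mathbf s$ with $M=\Pi_{\mathcal Z}\circ P_0$. By Schur's product theorem, both $M$ and $\Pi_{\mathcal Z}\circ(I_n-P_0)$ are nonnegative definite. The eigenvalues of $M$ therefore lie in $[0,h]$, and their sum is at most $hq$. Let $\mathbf z$ be standard Gaussian and $0\leq x<1/(2h)$. Since $\cosh y\leq e^{y^2/2}$, conditionally
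\[
\E e^{xD}=\E\exp\big(\sqrt{2x}\,\mathbf s'M^{1/2}\mathbf z\big)\leq\E e^{x\mathbf z'M\mathbf z}\leq(1-2xh)^{-q/2},
\]
where the last step uses convexity of $\mu\mapsto-\log(1-2x\mu)$. So the moment generating function of $D/h$ is bounded by that of $\chi^2_q$. Chernoff's bound, in the form of Lemma 1 in Laurent and Massart (2000), gives $P(D\geq\eta(\varepsilon))\leq\varepsilon$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{finite}:} Parts (a) and (c) follow from Lemma \ref{red} and Theorem \ref{tail}, because the quantiles involved exceed $c_q$. For Part (b), replace Theorem \ref{tail} by the inequality of Pinelis (1994): for independent symmetric $\xi_i$ and all $c\geq0$, one has $P(T_0\geq c)\leq(2e^3/9)P(\chi^2_q\geq c)$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{asy}:} \emph{Upper bound.} In case (i), take $\varepsilon=\bar h$, so that $\eta(\varepsilon)=O(\bar h\log(1/\bar h))$. Lemma \ref{red} and Theorem \ref{tail} give $\limsup\size(\chi^2_q(\alpha))\leq\alpha$. Theorem \ref{finite}(a) gives the final claim of the theorem.

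In case (ii), fix $\varepsilon$. Then $\eta(\varepsilon)=o(q^{-1/2})$, so that
\[
(1-\eta(\varepsilon))\chi^2_q(\alpha)=q+(z_\alpha+o(1))\sqrt{2q},
\]
where $z_\alpha>0$ is the upper $\alpha$-quantile of $N(0,1)$. Take any sequence of rank-$q$ projections $P_0$. Then $\mathbf s'P_0\mathbf s-q$ is a quadratic form whose matrix has zero diagonal and operator norm at most $1$. Its variance $\varsigma^2$ is at most $2q$. Along a subsequence on which $\varsigma$ is bounded, the probability of exceeding $(z_\alpha+o(1))\sqrt{2q}$ tends to zero by Chebyshev's inequality. If $\varsigma\to\infty$, we use de Jong (1987): a quadratic form with zero diagonal in independent signs, divided by its standard deviation, is asymptotically standard normal if the operator norm is negligible relative to the standard deviation. The limit superior of the probability is then at most $\alpha$. As the sequence of projections and $\varepsilon$ were arbitrary, Lemma \ref{red} again gives $\limsup\size(\chi^2_q(\alpha))\leq\alpha$.

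\emph{Lower bound.} Let $\mathbf U\sim N(0,I_n)$. Since $T$ is unchanged if $V$ is multiplied from the right by a nonsingular matrix, we may assume $V'V=I_q$. Then $S=V'\mathbf U$ is standard Gaussian and independent of the unrestricted residual vector $\hat u$. The unit vector $w=VS/\|S\|$ satisfies $w_i^2\leq\bar h$. We have $e=\hat u$ for $T_{Het}$ and $e=\hat u+\|S\|w$ for $\tilde T_{Het}$.

Given $S$, the sum $\sum w_i^2\hat u_i^2$ has mean at most $1$ and variance at most $2\bar h$, while $\sum w_i^3\hat u_i$ has mean zero and variance at most $\bar h^2$. Also $\sum w_i^4\leq\bar h$. For both statistics, therefore,
\[
\sum_id_iw_i^2e_i^2\leq1+O_P(\bar h^{1/2}+q\bar h)=1+o_P(q^{-1/2}).
\]
Once $\bar h<1$, the matrix $\hat\Omega$ is almost surely nonsingular, and the Cauchy--Schwarz inequality gives
\[
T\geq\frac{\|S\|^2}{\sum_id_iw_i^2e_i^2}\geq\|S\|^2-o_P(\sqrt q).
\]
Hence $\liminf\size(\chi^2_q(\alpha))\geq\alpha$.

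Finally, apply what has been shown to the levels $\alpha\pm\delta$ for small $\delta>0$. Eventually $\chi^2_q(\alpha+\delta)\leq C_\Diamond(\alpha)\leq\chi^2_q(\alpha-\delta)$, and letting $\delta\downarrow0$ gives $C_\Diamond(\alpha)=\chi^2_q(\alpha)+o(\sqrt q)$. $\blacksquare$

\end{document}
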